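\documentclass[11pt,leqno]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Derived smooth induction via lattices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

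\maketitle

\begin{abstract}
Schneider and Sorensen proved that a nontrivial $p$-adic reductive group has no nonzero projective smooth representations in characteristic $p$, and they found the exact vanishing range of derived smooth induction from certain congruence subgroups. We give short proofs of both theorems. The first extends to all non-discrete locally pro-$p$ groups, and the second to all open pro-$p$ subgroups.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $p>0$. For a locally profinite group $G$ we write $\Mod_k(G)$ for the category of its smooth representations over $k$. By a $p$-adic reductive group we mean $G=\mathbf{G}(\F)$, where $\F/\Q_p$ is finite and $\mathbf{G}$ is a connected reductive $\F$-group. Schneider and Sorensen showed in \cite[Thm.~1.1]{SS24} that for $\mathbf{G}\neq 1$ the only projective object of $\Mod_k(G)$ is zero. The case of profinite groups had been settled in \cite[Thm.~3.1]{CK}.

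The proof in \cite{SS24} is cohomological. Ophir and Sorensen \cite{OS24} then found an elementary proof for groups satisfying a condition on intersections of conjugate open subgroups, which they call fairness. For reductive groups they verify this condition by means of the Cartan decomposition. Our first observation is that no such condition is needed.

\begin{theorem}\label{introproj}
Let $G$ be a locally profinite group such that $p$ divides the pro-order of every compact open subgroup. Then every projective object of $\Mod_k(G)$ is zero.
\end{theorem}

The hypothesis holds for every $p$-adic Lie group of positive dimension, so this contains \cite[Thm.~1.1]{SS24}. The proof lifts one map and inspects one coefficient.

The deeper result of \cite{SS24} concerns the right derived functors of $\Ind_K^G$, the right adjoint of restriction to a compact open subgroup $K$. For a $p$-adic reductive group $G$ with minimal parabolic subgroup $P_{\min}$, put
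$$
i_0:=\dim_{\Q_p}(G/P_{\min}).
$$

\begin{theorem}\label{introrange}
Let $G$ be a $p$-adic reductive group and $K\subset G$ any open pro-$p$ subgroup. Then $R^i\Ind_K^G(k)$ is nonzero for $0\leq i\leq i_0$, and zero for $i>i_0$.
\end{theorem}

This is proved in \cite[Thm.~1.2]{SS24} for the principal congruence subgroups $K_m$ of a special parahoric subgroup, where $m$ is a positive multiple of the ramification index $e$ of $\F$ (and $m>e$ if $p=2$). These groups are open and pro-$p$, so we recover that theorem in full. Earlier vanishing results, phrased in terms of higher smooth duals, are due to Kohlhaase for $\GL_2(\Q_p)$ \cite[Thm.~5.11]{Koh} and to Sorensen for unramified groups \cite[Thm.~1.1]{Sor}.

As in those papers, we use the Mackey decomposition to reduce to restriction maps between the cohomology groups of the intersections $K\cap gUg^{-1}$. Following \cite{Koh} and \cite{SS24} we arrange for these intersections to be uniform. At this point \cite{SS24} decomposes their cohomology root by root. That requires the Bruhat-Tits group schemes, the filtrations of the root groups and of the minimal Levi subgroup, the Iwahori factorization, and the lower $p$-series of each factor.

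We replace all of this by one formula (Proposition \ref{rank}), valid for every closed subgroup of $\GL_N(\Q_p)$. For suitable subgroups, the restriction map in degree $i$ has rank $\binom{\rho}{i}$, where $\rho$ is the dimension of the image of
$$
L\cap p^n\operatorname{Ad}(g)L\longrightarrow L/pL
$$
for a lattice $L$ in the Lie algebra. This treats vanishing and non-vanishing at once. Reductivity enters only in a short estimate for $\rho$ (Proposition \ref{rho}). The two substantial results we quote are Lazard's computation of the cohomology of a uniform group and a coarse form of the Cartan decomposition. Both are also used in \cite{SS24}, and no result of \cite{SS24} is used in the proofs of our theorems.

The method also yields \cite[Thm.~1.3]{SS24} in a few lines, and without reductivity. Here $\underline{\Ind}$ is the union of the functors $\Ind_K^G$, and $\mathcal{C}^\infty(G,k)$ is the space of functions $G\to k$ which are bi-invariant under some open subgroup.

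\begin{theorem}\label{introunder}
For every closed subgroup $G\subset\GL_N(\Q_p)$ the natural map $\mathcal{C}^\infty(G,k)[0]\to R\underline{\Ind}(k)$ is an isomorphism in the derived category of $\Mod_k(G\times G)$.
\end{theorem}


\section{The non-existence of projective objects}

This section is independent of the others. For an open subgroup $U\subset G$ we let $k[G/U]$ be the permutation representation with basis $G/U$.

\begin{proof}[Proof of Theorem \ref{introproj}]
Suppose $P\neq 0$ is projective. Being smooth, $P$ is a quotient of a direct sum of representations $k[G/U]$ with $U$ compact open, and hence it is a summand. So there is a nonzero $G$-map $f:P\to k[G/U]$ for one such $U$. After translating, we find a vector $w\in P$ such that the coefficient $\lambda$ of the trivial coset in $f(w)$ is nonzero.

Let $K$ be the stabilizer of $w$ in $U$. By hypothesis $K$ has an open subgroup $U'$ of index divisible by $p$, and by shrinking $U'$ we may assume it is normal in $U$. Lift $f$ along the surjection $k[G/U']\to k[G/U]$ to a $G$-map $f':P\to k[G/U']$. Then $\lambda$ is the sum of the coefficients of $f'(w)$ at the points of $U/U'$. These coefficients are constant on $K$-orbits, because $K$ fixes $f'(w)$. Since $U'$ is normal in $U$, each $K$-orbit in $U/U'$ has $[K:U']$ elements. Therefore $\lambda=0$, a contradiction.
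\end{proof}

\begin{remark}
The hypothesis is necessary: if $U$ has pro-order prime to $p$ then $(-)^U$ is exact, so $k[G/U]$ is projective. Permutation representations are also used to test projectivity in \cite{JR} and \cite{OS24}. The gain above comes from looking only at the fiber over the trivial coset, so that no conjugates $gUg^{-1}$ have to be controlled.
\end{remark}


\section{A vanishing criterion for the derived functors}\label{criterion}

Here $G$ is any locally profinite group, and $K,U$ are compact open subgroups. For $V$ in $\Mod_k(K)$, the elements of $\Ind_K^G(V)$ are the functions $f:G\to V$ which satisfy $f(\kappa g)=\kappa f(g)$ for $\kappa\in K$ and are right invariant under some open subgroup. We first derive the Mackey formula in the form we need (compare \cite[Sect.~2]{SS24}).

Fix an injective resolution $k\to J^\bullet$ in $\Mod_k(G)$. It is also an injective resolution over each open subgroup, because restriction has the exact left adjoint given by compact induction. Put $E^i(K,U):=h^i\big(\Ind_K^G(J^\bullet)^U\big)$. As filtered colimits are exact,
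\begin{equation}\label{colim}
R^i\Ind_K^G(k)={\varinjlim}_U\, E^i(K,U).
\end{equation}
Evaluation at $g\in G$ is a map of complexes $\Ind_K^G(J^\bullet)^U\to (J^\bullet)^{K\cap gUg^{-1}}$, whose effect on cohomology we write as $c\mapsto c(g)$. If $g$ runs over any set $R$ of representatives for $K\backslash G/U$, these maps identify the source with the product of the targets. Products of vector spaces are exact, so
\begin{equation}\label{mackey}
E^i(K,U)\iso\prod_{g\in R}H^i(K\cap gUg^{-1},k).
\end{equation}
For open subgroups $K'\subset K$ and $U'\subset U$, the inclusion of complexes induces a transition map $t:E^i(K,U)\to E^i(K',U')$. By construction $t(c)(g)$ is the restriction of $c(g)$. Since any given $g$ can be included in $R$, we obtain from \eqref{mackey} that
\begin{equation}\label{trans}
t=0\iff H^i(K\cap gUg^{-1},k)\xrightarrow{\res}H^i(K'\cap gU'g^{-1},k)\ \text{ is zero for all $g\in G$.}
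\end{equation}

\begin{lemma}\label{crit}
Let $U_0\supset U_1\supset\cdots$ be compact open subgroups forming a neighborhood basis of $1$, and assume all $H^i(K\cap gU_ng^{-1},k)$ are finite-dimensional. Then $R^i\Ind_K^G(k)=0$ if and only if for every $n$ there is an $n'>n$ such that $t_{n,n'}:E^i(K,U_n)\to E^i(K,U_{n'})$ is zero.
\end{lemma}

\begin{proof}
The condition is sufficient by \eqref{colim}. Conversely, fix $n$ and suppose $t_{n,n'}\neq 0$ for all $n'>n$. Restricting functions to the double cosets $D\in K\backslash G/U_n$ gives decompositions $E^i(K,U_n)=\prod_D E_D$ and $t_{n,n'}=\prod_D t_{D,n'}$, where the $E_D$ are the factors in \eqref{mackey}. The kernels of the $t_{D,n'}$ increase with $n'$, and $E_D$ is finite-dimensional. So there is a $c_D\in E_D$ lying outside all those kernels which are proper subspaces. In other words $t_{D,n'}(c_D)\neq0$ whenever $t_{D,n'}\neq 0$. No $t_{n,n'}$ kills $c=(c_D)_D$, and so $c$ is nonzero in the colimit.
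\end{proof}


\section{The case of linear groups}\label{linear}

\subsection{Notation and background}

Let $G\subset \GL_N(\Q_p)$ be a closed subgroup. It is a Lie subgroup, and the exponential series maps small neighborhoods of $0$ in its Lie algebra $\g\subset M_N(\Q_p)$ onto neighborhoods of $1$ in $G$ (see \cite[Ch.~III, \S\S7--8]{Bou}). We put $d:=\dim_{\Q_p}\g$ and write ${}^gX:=gXg^{-1}$ for the adjoint action.

Let $A:=M_N(\Z_p)$. For $j\geq2$ the series $\exp$ and $\log$ are mutually inverse homeomorphisms between $p^jA$ and $1+p^jA$. For $x,y\in 1+p^jA$ we have $\log x\equiv x-1 \bmod p^{j+1}A$ and $[x,y]\in 1+p^{2j}A$. Hence, for every sufficiently large $r\geq 2$, the lattice and the open pro-$p$ subgroups
$$
L:=\g\cap p^rA,\qquad U_n:=G\cap(1+p^{r+n}A)\quad(n\geq0)
$$
have the following properties:
\begin{itemize}
\item[(a)] $\exp$ and $\log$ are mutually inverse bijections between $p^nL$ and $U_n$;
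\item[(b)] $\log$ induces an isomorphism of groups $U_0/U_1\iso L/pL$;
\item[(c)] $[U_n,U_n]\subset U_{n+2}$.
\end{itemize}

A pro-$p$ group $\Gamma$ is uniform exactly when it is finitely generated and torsion-free, and $[\Gamma,\Gamma]$ lies in the closed subgroup generated by the $p$-th powers, or by the fourth powers if $p=2$ (\cite[Thm.~4.5]{DdSMS}). For such $\Gamma$, Lazard's theorem \cite[Ch.~V, Prop.~2.5.7.1]{Laz} says that the cup product is an isomorphism
\begin{equation}\label{lazard}
{\bigwedge}^i_k\Hom(\Gamma/\Gamma^p,k)\iso H^i(\Gamma,k)\qquad\text{for all $i\geq0$.}
\end{equation}
In particular these spaces are finite-dimensional. Restriction respects cup products, so for an inclusion of uniform groups the restriction map in degree $i$ is the $i$-th exterior power of the one in degree $1$.

\subsection{On the rank of the restriction maps}

Fix $g\in G$, and for $m,n\geq0$ consider the open pro-$p$ subgroup
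$$
\Gamma_{m,n}:=U_m\cap gU_ng^{-1}.
$$
The idea of handling such intersections through the equivariance of $\log$ is taken from \cite[Lem.~5.4]{SS24}.

\begin{lemma}\label{uniform}
The group $\Gamma_{m,n}$ is uniform, and $\Gamma_{m,n}^p=\Gamma_{m+1,n+1}$.
\end{lemma}

\begin{proof}
Power series commute with conjugation. So by (a), $\exp$ and $\log$ are also mutually inverse bijections between $p^n\,{}^gL$ and $gU_ng^{-1}$. Taking intersections we get a bijection
\begin{equation}\label{exp}
\exp:\ p^mL\cap p^n\,{}^gL\iso\Gamma_{m,n}.
\end{equation}
As $\exp(pX)=\exp(X)^p$, the $p$-th power map is a bijection from $\Gamma_{m,n}$ onto the open subgroup $\Gamma_{m+1,n+1}$. Thus $\Gamma_{m,n}$ is torsion-free, and it is finitely generated because its Frattini subgroup is open. By (c) its commutators lie in $\Gamma_{m+2,n+2}$, so they are $p^2$-th powers in $\Gamma_{m,n}$.
\end{proof}

\begin{definition}
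Let $\rho_n(g)$ be the $\mathbb{F}_p$-dimension of the image of $L\cap p^n\,{}^gL$ in $L/pL$. Let $\rho(G)$ be the eventual value of the non-increasing sequence $n\mapsto\max_{g\in G}\rho_n(g)$.
\end{definition}

Changing $r$ only rescales $L$, so these numbers do not depend on $r$.

\begin{proposition}\label{rank}
For $0\leq n<n'$ the map $\res:H^i(\Gamma_{0,n},k)\to H^i(\Gamma_{0,n'},k)$ has rank $\binom{\rho_{n'}(g)}{i}$. In particular it is zero if and only if $i>\rho_{n'}(g)$.
\end{proposition}

\begin{proof}
By \eqref{lazard} we only need to show that the image of $\Gamma_{0,n'}\to\Gamma_{0,n}/\Gamma_{0,n}^p$ has dimension $\rho_{n'}(g)$. By Lemma \ref{uniform}, and because $n'\geq n+1$, the kernel of this map is
$$
\Gamma_{0,n'}\cap\Gamma_{1,n+1}=\Gamma_{0,n'}\cap U_1.
$$
Its image is therefore isomorphic to the image of $\Gamma_{0,n'}$ in $U_0/U_1$. By (b) and \eqref{exp} the latter is the image of $L\cap p^{n'}\,{}^gL$ in $L/pL$.
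\end{proof}

\subsection{The vanishing range}

\begin{theorem}\label{main}
Let $K$ be an open pro-$p$ subgroup of a closed subgroup $G\subset\GL_N(\Q_p)$, and let $i\geq0$. Then $R^i\Ind_K^G(k)$ vanishes exactly when $i>\rho(G)$.
\end{theorem}

\begin{proof}
Take $r$ so large that $U_0\subset K$. By Lemma \ref{crit}, \eqref{trans} and Proposition \ref{rank}, we have $R^i\Ind_{U_0}^G(k)=0$ if and only if for every $n$ there is an $n'>n$ with $i>\max_g\rho_{n'}(g)$. This says $i>\rho(G)$, so the theorem holds for $U_0$.

We pass to $K$ by d\'evissage. Write $T^i:=R^i\Ind_K^G$ and $M:=\Ind_{U_0}^K(k)$. The functor $\Ind_{U_0}^K$ is exact and preserves injectives, so $T^i(M)=R^i\Ind_{U_0}^G(k)$. As $K$ is pro-$p$, every finite-dimensional $V$ in $\Mod_k(K)$ is a successive extension of copies of $k$. Hence
\begin{equation}\label{devissage}
T^i(k)=0\ \Longrightarrow\ T^i(V)=0\ \text{ for all finite-dimensional $V$.}
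\end{equation}
Taking $V=M$ shows that $T^i(k)\neq0$ for $0\leq i\leq\rho(G)$.

By \eqref{lazard} and (b) we have $H^{d+1}(U_0,k)=0$. So $U_0$ has cohomological dimension at most $d$, and the same then holds for each $K\cap gU_ng^{-1}\subset gU_0g^{-1}$ (\cite[Ch.~I, Props.~14 and 21]{Ser}). By \eqref{colim} and \eqref{mackey} it follows that $T^i(k)=0$ for $i>d$. Let $j$ be the largest integer with $T^j(k)\neq0$. Summation over $U_0\backslash K$ is a surjection $M\to k$, and its kernel is killed by $T^{j+1}$ according to \eqref{devissage}. Thus $T^j(M)\to T^j(k)$ is onto. So $T^j(M)\neq0$, which means $j\leq\rho(G)$.
\end{proof}

\begin{remark}
Let $G=\Q_p\rtimes p^{\Z}$, the group of matrices $\left(\begin{smallmatrix}p^j&b\\0&1\end{smallmatrix}\right)$. Then ${}^gL=p^jL$, so $\rho(G)=1=d$ and $R^d\Ind_K^G(k)\neq0$. It is asked in \cite[Rk.~4.3]{SS24} whether the vanishing of $R^d\Ind_K^G(k)$ and the absence of projectives hold for all non-discrete $p$-adic Lie groups. This example shows that the former does not, while the latter does by Theorem \ref{introproj}.
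\end{remark}


\section{The application to reductive groups}

\subsection{Notation and background}

Let $G=\mathbf{G}(\F)$ be a $p$-adic reductive group, and let $\OO$ be the ring of integers of $\F$. A faithful representation of $\mathbf{G}$, viewed over $\Q_p$, realizes $G$ as a closed subgroup of some $\GL_N(\Q_p)$. So Section \ref{linear} applies, and $\g$ is the $\Q_p$-vector space underlying $\operatorname{Lie}(\mathbf{G})$.

Let $S$ be the group of $\F$-points of a maximal $\F$-split torus, and let $\g=\g_0\oplus\bigoplus_{\alpha\in\Phi}\g_\alpha$ be the corresponding decomposition into weight spaces. We use two standard facts.
\begin{itemize}
\item We have $\dim_{\Q_p}\g_\alpha=\dim_{\Q_p}\g_{-\alpha}$ and $i_0=\frac12\sum_{\alpha\in\Phi}\dim_{\Q_p}\g_\alpha$. See \cite[\S21]{Bor}.
\item There is a compact subset $C\subset G$ with $G=CSC$. Indeed $G=K_0ZK_0$, where $K_0$ is a compact subgroup and $Z$ is the centralizer of $S$ (\cite[Thm.~5.2.1]{KP23}). Moreover $Z/S$ is compact, being the group of points of an anisotropic reductive group (\cite[Thm.~3.1]{PR}).
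\end{itemize}
A Cartan decomposition weakened in this way is also used in \cite{OS24}, to verify fairness.

\subsection{The proof of Theorem \ref{introrange}}

In view of Theorem \ref{main}, only the following remains to be shown.

\begin{proposition}\label{rho}
$\rho(G)=i_0$.
\end{proposition}

\begin{proof}
For any $\Q_p$-subspace $W\subset\g$, the image of $L\cap W$ in $L/pL$ is $(L\cap W)/p(L\cap W)$, which has dimension $\dim_{\Q_p}W$. We apply this to conjugates of the subspaces
$$
\n_s:=\bigoplus_{|\alpha(s)|>1}\g_\alpha\qquad(s\in S).
$$
At most one root of each pair $\pm\alpha$ occurs in this sum. So $\dim_{\Q_p}\n_s\leq i_0$, with equality if $|\alpha(s)|\neq1$ for all $\alpha\in\Phi$.

For the upper bound, choose an $\OO$-lattice $\Lambda\subset\g$ which is a direct sum of lattices in the weight spaces. An element $s\in S$ acts on each weight space outside $\n_s$ by a scalar in $\OO$, so ${}^s\Lambda\subset\n_s+\Lambda$. Since $C$ is compact we can rescale $\Lambda$, and then choose $a\geq0$, so that
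$$
{}^cL\subset\Lambda\quad\text{and}\quad{}^c\Lambda\subset p^{-a}L\qquad\text{for all $c\in C$.}
$$
Given $g=csc'\in CSC$, put $W:={}^c\n_s$. Then ${}^gL\subset{}^{cs}\Lambda\subset W+p^{-a}L$. For $n>a$ it follows that
$$
L\cap p^n\,{}^gL\ \subset\ L\cap(W+pL)\ =\ (L\cap W)+pL.
$$
Hence $\rho_n(g)\leq\dim_{\Q_p}W\leq i_0$ for all $g\in G$ and $n>a$.

For the lower bound, take $s=\mu(p)$, where $\mu$ is a cocharacter of the split torus which is orthogonal to no root. Then $\dim_{\Q_p}\n_s=i_0$, and $s^{-1}$ contracts $\n_s$. So for any $n$, a sufficiently high power $g$ of $s$ satisfies ${}^{g^{-1}}(L\cap\n_s)\subset p^nL$. This means $L\cap\n_s\subset L\cap p^n\,{}^gL$, and therefore $\rho_n(g)\geq i_0$.
\end{proof}


\section{The complex $R\underline{\Ind}(k)$}

We go back to the setting of Section \ref{linear}. For $V$ in $\Mod_k(G)$, the group $G\times G$ acts smoothly on $\underline{\Ind}(V)=\bigcup_K\Ind_K^G(V)$ by $((g_1,g_2)f)(g)=g_1f(g_1^{-1}gg_2)$. By definition $R\underline{\Ind}(k)$ is the complex $\underline{\Ind}(J^\bullet)$, with $J^\bullet$ as in Section \ref{criterion}. The argument below follows \cite[Sect.~6.3]{SS24}, with Lemma \ref{uniform} in place of the root group computation made there.

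\begin{proof}[Proof of Theorem \ref{introunder}]
By left exactness the cohomology in degree zero is $\underline{\Ind}(k)=\mathcal{C}^\infty(G,k)$. The complex $\underline{\Ind}(J^\bullet)$ is the increasing union of the subcomplexes $\Ind_{U_n}^G(J^\bullet)^{U_n}$, so its cohomology in degree $i$ is $\varinjlim_nE^i(U_n,U_n)$. For every $g\in G$ we have $\Gamma_{n+1,n+1}=\Gamma_{n,n}^p$ by Lemma \ref{uniform}. Restriction from $\Gamma_{n,n}$ to $\Gamma_{n+1,n+1}$ is therefore zero in degree one, and by \eqref{lazard} it is zero in all positive degrees. By \eqref{trans} the transition maps of the colimit vanish for $i>0$.
\end{proof}


\begin{thebibliography}{DdSMS}

\bibitem[Bor]{Bor} A. Borel, \emph{Linear algebraic groups}. Second edition, Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}. Springer, 1989.

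\bibitem[CK]{CK} A. Chirvasitu and R. Kanda, \emph{Projective discrete modules over profinite groups}. arXiv:1907.12496.

\bibitem[DdSMS]{DdSMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann, and D. Segal, \emph{Analytic pro-$p$ groups}. Second edition, Cambridge University Press, 1999.

\bibitem[JR]{JR} U. Jannsen and M. Rovinsky, \emph{Smooth representations and sheaves}. arXiv:0707.3914.

\bibitem[KP23]{KP23} T. Kaletha and G. Prasad, \emph{Bruhat-Tits theory: a new approach}. Cambridge University Press, 2023.

\bibitem[Koh]{Koh} J. Kohlhaase, \emph{Smooth duality in natural characteristic}. Adv. Math. 317 (2017), 1--49.

\bibitem[Laz]{Laz} M. Lazard, \emph{Groupes analytiques $p$-adiques}. Publ. Math. IH\'ES 26 (1965), 389--603.

\bibitem[OS24]{OS24} A. Ophir and C. Sorensen, \emph{Projective smooth representations in natural characteristic}. arXiv:2411.12867.

\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}. Academic Press, 1994.

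\bibitem[SS24]{SS24} P. Schneider and C. Sorensen, \emph{Derived smooth induction with applications}. arXiv:2402.01504.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Galois cohomology}. Springer, 1997.

\bibitem[Sor]{Sor} C. Sorensen, \emph{A vanishing result for higher smooth duals}. Algebra Number Theory 13 (2019), no.~7, 1735--1763.

\end{thebibliography}

\end{document}
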